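\documentclass{article}
\usepackage{amsmath}
\begin{document}
\title{Optical Conformal Symmetry, Entropy Production and the Cosmological Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conformal, timelike symmetry of an optical metric is known to admit entropy production for a classical gas of massless particles in a Robertson-Walker universe. We determine all gas universes with this property that are maintained by an isotropic one-particle force, without assuming any isometry. For arbitrary mass and statistics, such a force can maintain an equilibrium-type distribution if and only if the optical symmetry holds and $\mu/T$ has no spatial gradient. The force is unique and is given explicitly. We then prove that, for conserved particle number and non-vanishing entropy production, Einstein's equations force the spacetime to be of the Robertson-Walker form. The cosmological principle is therefore a consequence of the model. The theorem covers all finite mixtures of ideal gases and, for massless particles, all isotropic distribution functions. Finally, we give the general solution for one species and the exact threshold for inflation.
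\end{abstract}

\section{Introduction}

The Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) geometry usually enters cosmology as a postulate. Kinetic theory shows that it can sometimes be derived from local properties of the matter. A gas with four-velocity $u^i$ and temperature $T$ is in global equilibrium only if
\begin{equation}
\xi^i\equiv u^i/T
\label{xi}
\end{equation}
is a Killing vector or, for massless particles, a conformal Killing vector (CKV) \cite{TW}. Ehlers, Geren and Sachs proved that a self-gravitating collisionless gas with an isotropic distribution function, assumed irrotational in the massless case, generates a stationary or an FLRW spacetime \cite{EGS}. Treciokas and Ellis included collisions \cite{TE}, and Coley obtained a corresponding theorem for barotropic perfect fluids with a CKV parallel to the flow \cite{Coley}.

Conclusions of this kind are sensitive to the assumptions on the pressure. There are inhomogeneous Stephani universes in which every comoving observer sees isotropic radiation \cite{CB}. There are also inhomogeneous barotropic universes which expand without shear and rotation \cite{Wyman,CW}. Within the Stephani class, certain thermodynamic requirements exclude the inhomogeneous members \cite{TZP,MFS}.

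Zimdahl and Balakin found that a conformal symmetry may survive the production of entropy, if it refers to Gordon's optical metric \cite{Gordon}
\begin{equation}
\bar g_{ik}=g_{ik}+\left(1-n_r^{-2}\right)u_iu_k
\label{opt}
\end{equation}
with a variable refraction index $n_r$ \cite{ZB01,ZB}. In \cite{ZB} they realized this symmetry, at conserved particle number, by a self-interacting force which gives rise to a negative viscous pressure $\Pi$ and may drive inflation. That solution assumes an FLRW spacetime, massless particles, classical statistics and an energy independent force strength. Massive classical particles were treated with a different form of the force term, for $\Pi=0$ in \cite{ZB99} and non-relativistically, with particle production, in \cite{ZSBP}.

Our aim is to remove all four assumptions of \cite{ZB} and to replace the example by a classification. The main result is that the first assumption is redundant: a self-gravitating gas whose equilibrium-type distribution is maintained by an isotropic force can produce entropy only in an FLRW universe. The theorems quoted above do not imply this. The particles do not move on geodesics, $\xi^i$ is not a CKV of $g_{ik}$, and the total pressure is not barotropic. In fact, $\Pi$ is allowed to be an arbitrary function of all four coordinates, for which no transport equation is imposed.

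Section 2 provides the thermodynamic relations. In section 3 we analyze the optical symmetry in a general spacetime, and in section 4 we derive it from kinetic theory and construct the force. Section 5 contains the proof of the main theorem. Its extensions and limits are the subject of section 6. Section 7 gives the general solution and the condition for inflation, and section 8 summarizes the results. The speed of light and the constants of Boltzmann and Planck are set to one. All fields are smooth, and all statements are local.

\section{Thermodynamics of the medium}

With $u^iu_i=-1$ and $h_{ik}=g_{ik}+u_iu_k$ we decompose
\begin{equation}
u_{i;k}=Hh_{ik}+\sigma_{ik}+\omega_{ik}-\dot u_iu_k\ ,
\label{dec}
\end{equation}
where $3H=u^i_{;i}$, $\sigma_{ik}$ is the shear and $\omega_{ik}$ is the vorticity. A dot denotes the derivative along $u^i$, and $D_i$ is the spatially projected derivative. As in \cite{ZB}, the back reaction of the self-interaction is described by a scalar pressure $\Pi$. The field equations are
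\begin{equation}
R_{ik}-\tfrac12Rg_{ik}+\Lambda g_{ik}=8\pi G\left(\rho u_iu_k+Ph_{ik}\right),\qquad P=p+\Pi\ ,
\label{ein}
\end{equation}
where $\rho$ and $p$ are the equilibrium energy density and pressure.

We use the variables $\beta\equiv1/T$ and $\alpha_A\equiv\mu_A/T$, where $A$ labels the particle species, and define
\begin{equation}
Z(\alpha_A,\beta)\equiv\beta p\ ,\qquad Q\equiv\beta\Pi\ ,\qquad q_i\equiv D_i\beta-\beta\dot u_i\ .
\label{defs}
\end{equation}
The Gibbs-Duhem relation is ${\rm d}Z=-\rho\,{\rm d}\beta+\sum n_A{\rm d}\alpha_A$. If a prime denotes $\partial/\partial\beta$, this means $\rho=-Z'$ and $\beta(\rho+p)=Z-\beta Z'$. The energy and momentum balances implied by (\ref{ein}) then read
\begin{equation}
\beta\dot\rho=-3H\left(Z-\beta Z'+Q\right)
\label{en}
\end{equation}
and
\begin{equation}
D_iQ+\sum n_AD_i\alpha_A=(\rho+P)\,q_i\ .
\label{mom}
\end{equation}
For conserved particle numbers, $\dot n_A+3Hn_A=0$, the entropy production density is
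\begin{equation}
S^i_{;i}=-3H\Pi/T\ .
\label{ent}
\end{equation}

We call an equation of state {\it regular} if $Z$ is real analytic on an open set of the form $\beta>\beta_0(\alpha_A)$, if $Z''>0$ there, and if
\begin{equation}
Z=\beta^{-\nu}e^{-m\beta}\left[Z_0(\alpha_A)+O(\beta^{-1})\right]\qquad(\beta\to\infty)
\label{reg}
\end{equation}
with $Z_0>0$ and either $m>0$, or $m=0$ and $\nu\geq1$. A conserved particle density is required to be positive, analytic and of the form (\ref{reg}) as well, with its own $m$, $\nu$ and $Z_0$. Throughout the paper, estimates $O(\beta^{-j})$ are locally uniform in the remaining variables and may be differentiated. Each $\beta$-derivative gains a factor $\beta^{-1}$, while other derivatives leave the order unchanged.

Ideal gases are regular. For mass $m$ and degeneracy $g$ the distribution function is
\begin{equation}
f=\Phi(\alpha-\beta E)\ ,\qquad\Phi(y)=\frac{1}{e^{-y}-\epsilon}\ ,\qquad E=\sqrt{m^2+k^2}\ ,
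\label{f}
\end{equation}
where $k$ is the modulus of the three-momentum. The values $\epsilon=0,1,-1$ correspond to classical particles, bosons (with $\alpha<\beta m$) and fermions \cite{Groot}. The function $Z$ is analytic, and $Z''=4\pi g\int k^2E^2\Phi_y\,{\rm d}k>0$, where $\Phi_y={\rm d}\Phi/{\rm d}y$. For $m=0$ one has exactly $Z=Z_0(\alpha)\beta^{-3}$. For $m>0$ and $\beta m>\alpha$,
\begin{equation}
Z=\frac{4\pi gm^2}{\beta}\sum_{j\geq1}\frac{\epsilon^{j-1}}{j^2}\,e^{j\alpha}K_2(jm\beta)\ ,
\end{equation}
and the asymptotic expansion of the Bessel function $K_2$ gives (\ref{reg}) with $\nu=3/2$. The same holds for $n=\partial Z/\partial\alpha$. A finite mixture is regular too, since its lightest species dominate for $\beta\to\infty$. In the macroscopic considerations we may also include black-body radiation, which adds a term ${\rm const}\cdot\beta^{-3}$ to $Z$.

\section{Optical symmetry in a general spacetime}

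From (\ref{dec}) and (\ref{defs}) one finds for $\xi^i=\beta u^i$
\begin{equation}
\xi_{(i;k)}=\beta\left(Hh_{ik}+\sigma_{ik}\right)+u_{(i}q_{k)}-\dot\beta u_iu_k\ ,\qquad
\pounds_\xi u_i=\dot\beta u_i-q_i\ .
\label{lie}
\end{equation}
It follows that $\pounds_\xi h_{ik}=2\beta(Hh_{ik}+\sigma_{ik})$. Since $\bar g_{ik}=h_{ik}-n_r^{-2}u_iu_k$, we obtain
\begin{equation}
\tfrac12\pounds_\xi\bar g_{ik}=\beta\left(Hh_{ik}+\sigma_{ik}\right)+\frac{u_{(i}q_{k)}}{n_r^2}
-\frac{\beta}{n_r^2}\left(\frac{\dot\beta}{\beta}-\frac{\dot n_r}{n_r}\right)u_iu_k\ .
\end{equation}
The CKV condition $\pounds_\xi\bar g_{ik}=2\psi\bar g_{ik}$ is therefore equivalent to $\psi=\beta H$ together with
\begin{equation}
\sigma_{ik}=0\ ,\qquad q_i=0
\label{sq}
\end{equation}
and
\begin{equation}
\frac{\dot n_r}{n_r}=\frac{\dot\beta}{\beta}-H\ .
\label{nr}
\end{equation}
Equation (\ref{nr}) is the relation found in \cite{ZB}. It can always be integrated along the flow lines and merely defines $n_r$. The actual content of the symmetry is (\ref{sq}), which is automatically satisfied in an FLRW universe.

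We say that a medium is in {\it optical equilibrium} if (\ref{sq}) holds and, in addition,
\begin{equation}
D_i\alpha_A=0\ .
\label{da}
\end{equation}
These conditions express the absence of the thermodynamic forces for shear stress, heat flow and diffusion. They also occur in the reversible model of \cite{ZB99}. In optical equilibrium the momentum balance (\ref{mom}) reduces to
\begin{equation}
D_iQ=0\ .
\label{dq}
\end{equation}

\section{Kinetic theory for arbitrary mass and statistics}

Let the particle momentum be $p^i=Eu^i+ke^i$, where $e^i$ is a unit vector orthogonal to $u^i$. The most general force which preserves the rest mass and is isotropic in the local rest frame is \cite{ZSBP}
\begin{equation}
F^i=-F(x,k)\left(Ep^i-m^2u^i\right).
\end{equation}
We leave its dependence on $x$ and $k$ free. As in \cite{ZB}, the force enters the Boltzmann equation through the divergence of $F^if$ on the mass shell. The spatial part of $F^i$ is $-FEke^i$ and the invariant measure is ${\rm d}^3k/E$. For an isotropic $f$ the kinetic equation therefore becomes
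\begin{equation}
L[f]-\frac{E}{k^2}\frac{\partial}{\partial k}\left(k^3Ff\right)=C[f]+W(x,k)\ .
\label{boltz}
\end{equation}
Here $L$ is the Liouville operator and $C$ is the elastic collision integral. The isotropic source $W$ allows for particle production and is absent in \cite{ZB}. For a mixture with common $u^i$ and $T$, the following applies to each species.

The distribution (\ref{f}) makes $C$ vanish. Its argument is $\alpha+\xi_ip^i$, so that (\ref{lie}) yields
\begin{equation}
L[f]=\Phi_y\left[E\dot\alpha-E^2\dot\beta+\beta Hk^2+ke^i\left(D_i\alpha-Eq_i\right)+\beta k^2\sigma_{ij}e^ie^j\right].
\end{equation}
All other terms in (\ref{boltz}) are independent of $e^i$, and $\Phi_y>0$. The quadrupole part thus requires $\sigma_{ik}=0$. The dipole part requires $D_i\alpha=Eq_i$ for all $E$, i.e., $D_i\alpha=q_i=0$. The remaining monopole part is
\begin{equation}
\frac{\partial}{\partial k}\left[k^3(H+F)f\right]=k^2\left(\dot f+3Hf-\frac WE\right),
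\label{mono}
\end{equation}
where $\dot f=(\dot\alpha-E\dot\beta)\Phi_y$ is taken at fixed $k$.

Equation (\ref{mono}) can always be solved for $F$. We take $W=\Gamma Ef$, where the production rate $\Gamma$ is defined by $\dot n+3Hn=\Gamma n$. Then
\begin{equation}
F(x,k)=-H+\frac{1}{k^3f}\int_0^k\left[\dot f+(3H-\Gamma)f\right]\tilde k^2\,{\rm d}\tilde k\ .
\label{force}
\end{equation}
This expression has a finite limit for $k\to0$. Any other solution differs from it by a multiple of $1/(k^3f)$ and is unbounded.

Because $n=4\pi g\int k^2f\,{\rm d}k$, the integral in (\ref{force}) vanishes when extended to infinity. We may therefore replace $\int_0^k$ by $-\int_k^\infty$. For large $k$ one has $\dot f\simeq-\dot\beta kf$ and $\int_k^\infty\tilde k^3f\,{\rm d}\tilde k\simeq k^3f/\beta$. With (\ref{nr}) this gives
\begin{equation}
\lim_{k\to\infty}F=\frac{\dot\beta}{\beta}-H=\frac{\dot n_r}{n_r}\ .
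\label{limit}
\end{equation}
In particular, $F$ is bounded in $k$. We have established the following result.

\medskip\noindent
(I) {\it In an arbitrary spacetime and for arbitrary mass and statistics, the distribution (\ref{f}) solves the kinetic equation with some isotropic force and source if and only if the gas is in optical equilibrium. If the particle number is conserved, there is exactly one bounded force which achieves this with $W=0$. It is given by (\ref{force}) with $\Gamma=0$, and its high-energy limit is the rate of change of the refraction index.}
\medskip

The first moment of (\ref{mono}) identifies the viscous pressure. Multiplying by $E$, integrating and comparing with (\ref{en}), we find
\begin{equation}
3H\Pi=4\pi g\int_0^\infty\frac{k^4}{E}Ff\,{\rm d}k-\Gamma\rho\ .
\end{equation}

For a classical gas with $\Gamma=0$, number conservation means $\dot\alpha+3H={\cal E}\dot\beta$, where ${\cal E}\equiv\rho/n$. The force then simplifies to
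\begin{equation}
F=\left(H+\frac{\dot n_r}{n_r}\right)J(k)-H\ ,\qquad
J(k)\equiv\frac{\beta e^{\beta E}}{k^3}\int_0^k({\cal E}-\tilde E)\,e^{-\beta\tilde E}\,\tilde k^2\,{\rm d}\tilde k\ .
\label{J}
\end{equation}
For $m=0$ we have ${\cal E}=3T$ and $J\equiv1$, which is the solution $F=\dot n_r/n_r$ of \cite{ZB}. For $m>0$ the inequality $k^2/E>E-m$ and the relation $p=nT$ imply ${\cal E}-m<3T$. Hence $J(0)=\beta({\cal E}-m)/3<1=J(\infty)$. Unless $\dot T=0$, a massive classical gas needs an energy dependent force.

\section{Emergence of the cosmological principle}

We now impose the field equations (\ref{ein}) on a medium in optical equilibrium with a regular equation of state. We work in an open set in which $H\neq0$ and $Q\neq0$, and we assume that one particle density $n$ is conserved.

In a first step we exclude rotation. If a scalar $X$ obeys $D_iX=0$, then $X_{,i}=-\dot Xu_i$, and the spatial projection of $X_{;[ik]}=0$ gives $\dot X\omega_{ik}=0$. Suppose that $\omega_{ik}\neq0$ in a connected open set. By (\ref{da}) and (\ref{dq}), the $\alpha_A$ and $Q$ are constants there. The particle and energy balances become
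\begin{equation}
n'\dot\beta=-3Hn\ ,\qquad\beta Z''\dot\beta=3H\left(Z-\beta Z'+Q\right).
\end{equation}
The first equation shows that $\dot\beta\neq0$. Consequently,
\begin{equation}
n'\left(Z-\beta Z'+Q\right)+\beta nZ''=0
\end{equation}
holds on an interval of $\beta$ and, by analyticity, for all $\beta>\beta_0$. According to (\ref{reg}) we have $n/n'=O(\beta)$, while $Z$, $\beta Z'$ and $\beta^2Z''$ tend to zero. The limit $\beta\to\infty$ gives $Q=0$, contrary to our assumption. Thus $\omega_{ik}=0$.

In a second step we derive an integrability condition for irrotational flow. From here on, number conservation is not used. The conditions $\omega_{ik}=0$ and $\dot u_i=D_i\ln\beta$ mean that the one-form $u_i/\beta$ is closed. There are therefore comoving coordinates in which
\begin{equation}
{\rm d}s^2=-\beta^2{\rm d}\eta^2+h_{\mu\nu}{\rm d}x^\mu{\rm d}x^\nu\ ,\qquad
\frac{{\rm d}h_{\mu\nu}}{{\rm d}\eta}=2H\beta h_{\mu\nu}\ .
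\label{metric}
\end{equation}
Here ${\rm d}/{\rm d}\eta$ is taken at fixed $x^\mu$, and we have used $\sigma_{ik}=0$. The momentum constraint of (\ref{ein}) reduces to $D_\mu H=0$. Hence $H$, $\alpha_A$ and $Q$ are functions of $\eta$ alone. The energy balance (\ref{en}) turns into an ordinary differential equation which is the same on all flow lines,
\begin{equation}
\frac{{\rm d}\beta}{{\rm d}\eta}=b(\eta,\beta)\equiv\frac{3H\left(Z-\beta Z'+Q\right)-\partial_\eta Z'}{Z''}\ .
\label{b}
\end{equation}
The derivative $\partial_\eta$ is taken at fixed $\beta$. On functions of $\eta$ and $\beta$ we have ${\rm d}/{\rm d}\eta=\partial_\eta+b\,\partial_\beta$.

Let $S_{\mu\nu}$ be the trace-free Ricci tensor of $h_{\mu\nu}$, and let angular brackets denote the symmetric trace-free part. The extrinsic curvature is pure trace and there is no anisotropic stress. The trace-free spatial part of (\ref{ein}) is therefore
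\begin{equation}
D_{\langle\mu}D_{\nu\rangle}\beta=\beta S_{\mu\nu}\ .
\label{tf}
\end{equation}
According to (\ref{metric}), the spatial metric changes conformally, so that the trace-free projection commutes with ${\rm d}/{\rm d}\eta$. The standard formulas for the conformal variation of the connection and of the three-dimensional Ricci tensor give
\begin{align}
\frac{{\rm d}\Gamma^\lambda_{\mu\nu}}{{\rm d}\eta}&=H\left(\delta^\lambda_\mu D_\nu\beta+\delta^\lambda_\nu D_\mu\beta-h_{\mu\nu}D^\lambda\beta\right),\\
\frac{{\rm d}S_{\mu\nu}}{{\rm d}\eta}&=-HD_{\langle\mu}D_{\nu\rangle}\beta=-H\beta S_{\mu\nu}\ .
\label{dS}
\end{align}
The latter is the propagation law familiar from shear-free, irrotational fluids \cite{Barnes,CW}. For the tensor $Y_{\mu\nu}\equiv D_{\langle\mu}\beta\,D_{\nu\rangle}\beta$ we obtain from (\ref{b})
\begin{equation}
\frac{{\rm d}Y_{\mu\nu}}{{\rm d}\eta}=2b'Y_{\mu\nu}\ .
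\label{dY}
\end{equation}

We now differentiate (\ref{tf}) along the flow. The left-hand side yields $b'\beta S_{\mu\nu}+(b''-2H)Y_{\mu\nu}$, and the right-hand side yields $(b-H\beta^2)S_{\mu\nu}$. Consequently,
\begin{equation}
US_{\mu\nu}+VY_{\mu\nu}=0\ ,\qquad U\equiv\beta b'-b+H\beta^2\ ,\quad V\equiv b''-2H\ .
\label{UV}
\end{equation}
A further differentiation, with (\ref{dS}) and (\ref{dY}), gives
\begin{equation}
\left(\frac{{\rm d}U}{{\rm d}\eta}-H\beta U\right)S_{\mu\nu}+\left(\frac{{\rm d}V}{{\rm d}\eta}+2b'V\right)Y_{\mu\nu}=0\ .
\end{equation}
Multiplying this by $U$ and using (\ref{UV}), we eliminate the curvature and arrive at
\begin{equation}
\Delta\,Y_{\mu\nu}=0\ ,\qquad
\Delta\equiv U\left(\frac{{\rm d}V}{{\rm d}\eta}+2b'V\right)-V\left(\frac{{\rm d}U}{{\rm d}\eta}-H\beta U\right).
\label{Delta}
\end{equation}
The function $\Delta(\eta,\beta)$ contains no spatial derivatives. For fixed $\eta$ it is defined and analytic for all $\beta>\beta_0$, whether or not these temperatures occur in the spacetime. Where $UV\neq0$ it may be written as
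\begin{equation}
\frac{\Delta}{UV}=\left(\partial_\eta+b\,\partial_\beta\right)\ln\left|\frac VU\right|+2b'+H\beta\ .
\label{ratio}
\end{equation}

In a third step we show that the temperature is homogeneous. Suppose that $D_\mu\beta\neq0$ at some event. Then $Y_{\mu\nu}\neq0$ nearby, and $\beta$ ranges over an interval on the slice through this event. By (\ref{Delta}), $\Delta$ vanishes on this interval, and hence for all $\beta>\beta_0$ at this value of $\eta$. We test this identity for $\beta\to\infty$, where the term $3HQ$ dominates the numerator of (\ref{b}). (Continuation to states which the fluid never attains is also employed, for a different problem, in \cite{Bassett}.) In the following, $\simeq$ denotes equality up to a factor $1+O(\beta^{-1})$.

For $m=0$ in (\ref{reg}) we find
\begin{equation}
b\simeq\frac{3HQ\,\beta^{\nu+2}}{\nu(\nu+1)Z_0}\ ,\qquad U\simeq(\nu+1)\,b\ ,\qquad V\simeq(\nu+2)(\nu+1)\frac{b}{\beta^2}\ .
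\end{equation}
The first term in (\ref{ratio}) is $\simeq-2b/\beta$ and the second one is $\simeq2(\nu+2)b/\beta$. The third one is of lower order since $\nu\geq1$. Thus
\begin{equation}
\frac{\Delta}{UV}\simeq2(\nu+1)\frac b\beta\neq0\ .
\end{equation}
For $m>0$ we find instead
\begin{equation}
b\simeq\frac{3HQ\,\beta^\nu e^{m\beta}}{m^2Z_0}\ ,\qquad U\simeq m\beta b\ ,\qquad V\simeq m^2b\ .
\end{equation}
Now the first term in (\ref{ratio}) is $\simeq-b/\beta$, the second one dominates, and
\begin{equation}
\frac{\Delta}{UV}\simeq2mb\neq0\ .
\end{equation}
Both cases contradict $\Delta\equiv0$. It follows that $D_\mu\beta=0$.

If $H\Pi\neq0$ holds only on a dense set, the relations $\omega_{ik}=0$ and $D_i\beta=0$ extend to the whole spacetime by continuity. Equation (\ref{tf}) then gives $S_{\mu\nu}=0$, so that the slices have constant curvature. Since $\beta$ and $H$ depend on $\eta$ only, (\ref{metric}) is a Robertson-Walker metric with the cosmic time ${\rm d}t=\beta\,{\rm d}\eta$. This proves our main theorem.

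\medskip\noindent
(II) {\it Let a medium with a regular equation of state be in optical equilibrium and satisfy Einstein's equations (\ref{ein}). If the particle number of at least one species is conserved and $H\Pi\neq0$ on a dense set, then the spacetime is locally FLRW. The medium is comoving, and $T$, $\alpha_A$ and $\Pi$ depend on the cosmic time only.}
\medskip

By (I), optical equilibrium need not be assumed separately for a gas. By (\ref{ent}), the condition $H\Pi\neq0$ is just that of non-vanishing entropy production. Every entropy producing solution of the Einstein-Boltzmann system (\ref{ein}), (\ref{boltz}) with conserved particle numbers and distribution functions (\ref{f}) is therefore homogeneous and isotropic.

\section{Scope of the theorem}

For massless particles the equilibrium form of $f$ is dispensable. Let $f(x,E)$ be any smooth, isotropic distribution with $\rho>0$, which decays rapidly together with its derivatives. Let the force, the collision term and the source be isotropic. The anisotropic part of $L[f]$ is
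\begin{equation}
Ee^i\left(D_if-E\dot u_i\frac{\partial f}{\partial E}\right)-E^2\sigma_{ij}e^ie^j\frac{\partial f}{\partial E}\ ,
\end{equation}
and it has to vanish. Hence $\sigma_{ik}=0$, and the moments of the dipole term give
\begin{equation}
D_i\rho+4\rho\dot u_i=0\ ,\qquad D_in+3n\dot u_i=0\ .
\end{equation}
If we define $\beta\equiv\rho^{-1/4}$, we obtain $q_i=0$ and the regular equation of state $Z=\beta^{-3}/3$, without any chemical potential. Moreover, $D_i(n\beta^3)=0$, so that $n={\rm const}\cdot\beta^{-3}$ in a rotating region. All three steps of section 5 apply, and we conclude:

\medskip\noindent
(III) {\it A self-gravitating gas of massless particles with an arbitrary isotropic distribution function, subject to isotropic forces and collisions, generates an FLRW spacetime if its particle number is conserved and $H\Pi\neq0$ on a dense set.}
\medskip

Next we admit arbitrary particle production and arbitrary $\Pi$. The second and third steps of section 5 did not use number conservation, so they cover irrotational flow with $HQ\neq0$. It remains to consider open sets in which $H\neq0$ and $Q\equiv0$. For mixtures of ideal gases there are three cases.

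If all species are massive, (\ref{b}) gives $b=3H\beta/m+O(1)$. Then $U=H\beta^2+O(1)$ and $V=-2H+O(\beta^{-2})$, so that $\Delta=-2H^3\beta^3+O(\beta^2)$ does not vanish identically.

If all species are massless, we have $Z=Z_0\beta^{-3}$ and
\begin{equation}
b=b_0\equiv H\beta^2+\frac{\partial_\eta Z_0}{4Z_0}\,\beta\ ,\qquad U=2H\beta^2\ ,\qquad V=0\ .
\end{equation}
Equation (\ref{UV}) gives $S_{\mu\nu}=0$. By the contracted Bianchi identity, the spatial curvature scalar $16\pi G\rho+2\Lambda-6H^2$ is then constant on each slice. Hence so are $\rho$ and $\beta$.

If both types are present, we write $Z=Z_0\beta^{-3}+\delta$. Here $\delta$ is of the form (\ref{reg}), with $m$ the smallest non-zero mass. Then
\begin{equation}
b-b_0=\frac{3H(\delta-\beta\delta')-\partial_\eta\delta'-b_0\delta''}{Z''}\simeq-\frac{Hm^2\beta^7\delta}{12Z_0}\ .
\end{equation}
It follows that $U\simeq2H\beta^2$ and $V\simeq m^2(b-b_0)$, and (\ref{ratio}) yields $\Delta/(UV)\simeq-mH\beta^2\neq0$. In all three cases we obtain $D_\mu\beta=0$.

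As to rotation, the first step of section 5 shows that it requires constant $\alpha_A$ and $Q$. Since $\rho'<0$, the total pressure $P=(Z+Q)/\beta$ is then a function of $\rho$. This is the setting of the shear-free perfect fluid conjecture, for which a proof has recently been presented by Bassett \cite{Bassett}. His theorem states that a smooth solution of (\ref{ein}) with $\sigma_{ik}=0$, $P=P(\rho)$ and $\rho+P\neq0$ satisfies $H\omega_{ik}=0$. We rely on that preprint only for the last sentence of the following statement.

\medskip\noindent
(IV) {\it Let a finite mixture of ideal gases be in optical equilibrium and satisfy (\ref{ein}), with arbitrary production rates and arbitrary $\Pi$. Every irrotational region with $H\neq0$ is locally FLRW. The flow is automatically irrotational unless the $\alpha_A$ and $\Pi/T$ are constant on some open set. Given the theorem of \cite{Bassett}, every region with $H\neq0$ and $\rho+P\neq0$ is irrotational and hence locally FLRW.}
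\medskip

Two examples show that the hypotheses cannot simply be dropped. First, take an inhomogeneous Stephani universe with $\rho>0$ \cite{Barnes,CB}, and let $\beta$ be its lapse function. Define $\alpha$ by the classical radiation law $\rho=24\pi ge^\alpha\beta^{-4}$, and put $\Pi=P-\rho/3$. Then (\ref{sq}) holds, but (\ref{da}) does not. If particles may be produced, the optical symmetry alone therefore does not imply homogeneity.

Secondly, take Wyman's inhomogeneous, shear-free, expanding solution \cite{Wyman,CW}, in which $P=P(\rho)$. Define $\beta$ by ${\rm d}\ln\beta=-{\rm d}P/(\rho+P)$, and put $Z=\beta P-Q$ with a constant $Q\neq0$. Then $\rho=-Z'$ and $q_i=0$. This is an optical equilibrium with $H\Pi\neq0$ which is not FLRW. Some restriction on the equation of state, such as (\ref{reg}), is thus necessary.

\section{General solution and inflation}

We return to a single ideal gas with conserved particle number and consider an expanding universe. By (II), the entropy producing solutions are FLRW, with scale factor $a$ and curvature constant $K$. We introduce
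\begin{equation}
\lambda\equiv-\frac{\dot n_r}{Hn_r}\ ,\qquad{\cal C}\equiv T\left(\frac{\partial\rho}{\partial T}\right)_n>0\ ,\qquad p_T\equiv\left(\frac{\partial p}{\partial T}\right)_n\ .
\end{equation}
Number conservation, Eq.~(\ref{nr}) and Friedmann's equation give
\begin{equation}
n\propto a^{-3}\ ,\qquad T\propto\frac{1}{an_r}\ ,\qquad
H^2=\frac{8\pi G\rho(n,T)+\Lambda}{3}-\frac{K}{a^2}\ .
\label{sol}
\end{equation}
With the identity $n(\partial\rho/\partial n)_T=\rho+p-Tp_T$, the energy balance becomes
\begin{equation}
\Pi=-\frac{\cal C}{3}\left(\lambda-\lambda_0\right),\qquad\lambda_0\equiv1-\frac{3Tp_T}{\cal C}\ .
\label{Pi}
\end{equation}

Conversely, let any positive function $n_r(a)$ be given. Then (\ref{sol}) determines $n(a)$ and $T(a)$, and $a(t)$ follows by a quadrature. This works as long as $H^2>0$ and, for bosons, no condensate forms. If we define $\Pi$ by (\ref{Pi}), the energy balance holds, and with it the remaining field equation. By (I), the force (\ref{force}) solves the Boltzmann equation. From (\ref{ent}) and (\ref{Pi}) we finally obtain
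\begin{equation}
S^i_{;i}=\frac{H{\cal C}}{T}\left(\lambda-\lambda_0\right),\qquad
\rho+3P={\cal C}\left(\lambda_*-\lambda\right),\qquad
\lambda_*\equiv\lambda_0+\frac{\rho+3p}{\cal C}\ .
\end{equation}
The classification is now complete.

\medskip\noindent
(V) {\it For any mass and statistics, the expanding, entropy producing optical equilibria of an ideal gas with conserved particle number are precisely the solutions (\ref{sol}), (\ref{Pi}) with $\lambda>\lambda_0$. Apart from constants, they depend on the single free function $n_r(a)$. For $\Lambda=0$ the expansion is accelerated if and only if $\lambda>\lambda_*$.}
\medskip

For a classical gas we have $Tp_T=p$ and ${\cal C}=nTc_v$, where $c_v={\rm d}{\cal E}/{\rm d}T$. Therefore
\begin{equation}
\lambda_*=1+\frac{\cal E}{Tc_v}\ .
\end{equation}
For $m=0$ this is the value $\lambda_*=2$ of \cite{ZB}. For $m>0$ it is strictly larger. To see this, note that ${\cal E}/T$ is the mean of $x=E/T$ with the weight $x(x^2-z^2)^{1/2}e^{-x}$ on $x>z\equiv m/T$. Its derivative with respect to $z$ is the covariance of the two increasing functions $x$ and $-z/(x^2-z^2)$, which is positive. Thus ${\cal E}/T$ decreases with $T$, i.e., ${\cal E}>Tc_v$.

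Bose statistics, on the other hand, can lower the threshold. For $m=0$ one has $\lambda_*=2\rho/{\cal C}$ and ${\cal C}=4\rho-9n^2T/(\partial n/\partial\alpha)$. For bosons with $\alpha\to0$ this gives
\begin{equation}
\lambda_*\to2\left[4-\frac{3\zeta(3)^2}{\zeta(2)\zeta(4)}\right]^{-1}\approx1.28\ .
\end{equation}

As an explicit example, consider a classical gas of arbitrary mass with $K=\Lambda=0$. The power law $a\propto t^\kappa$ is realized by
\begin{equation}
{\cal E}(T)\propto a^{3-2/\kappa}\ ,\qquad\lambda=1+\left(3-\frac2\kappa\right)\frac{\cal E}{Tc_v}\ ,\qquad F=H\left[(1-\lambda)J(k)-1\right].
\end{equation}
Since ${\cal E}(T)$ increases from $m$ to infinity, the first relation fixes $T(a)$ whenever ${\cal E}>m$. The limit $1/\kappa\to0$ describes exponential expansion, and $m=0$ reproduces the family of \cite{ZB}.

There is also a general restriction. The condition $\rho+3P<0$ means that $\rho a^2$ increases, and hence so does ${\cal E}/a$. During $N$ e-folds of inflation driven by the gas, the mean energy per particle grows by more than a factor $e^N$. At conserved particle number, a gas which stays non-relativistic therefore cannot sustain a prolonged acceleration.

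\section{Conclusions}

The conformal symmetry of an optical metric, supplemented by the absence of diffusion, characterizes the equilibrium-type states which an isotropic force can maintain. This holds in any spacetime and for any mass and statistics. The force is unique, and the rate of change of the refraction index is its value for the fastest particles.

When such a gas conserves its particle number and produces entropy, Einstein's equations leave no room for rotation, acceleration or inhomogeneity. The model of Zimdahl and Balakin is the massless, classical member of a family which we have determined completely, together with its threshold for inflation.

The force and its representation by a scalar pressure in (\ref{ein}) remain effective descriptions, which we have not derived from a fundamental interaction. Our theorems concern exact solutions. Whether nearly isotropic distributions give rise to nearly FLRW spacetimes is a separate question which we leave open.

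\end{document}
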